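# Dynamics of thin plates under physical growth conditions: strong convergence, the optimal rate, and all load scalings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Mora and Müller derived the dynamic von Kármán and linear plate equations from three-dimensional elastodynamics. Their result holds along subsequences, for loads of order $h^\alpha$ with $\alpha\ge3$, and for stresses of linear growth. We replace linear growth by Ball's condition, which allows the energy to blow up under total compression. We prove convergence of the whole sequence, and convergence in the energy norm for well-prepared data. For smooth von Kármán solutions we obtain the rate $h^{1/2}$ and show that it is optimal. For $0<\alpha<3$ we derive the dynamic Föppl membrane equations, as long as they have a smooth solution under tension. The results apply to a class of three-dimensional motions that contains the weak solutions and is nonempty for all finite-energy data.

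## 1. Setting and results

### 1.1 The three-dimensional problem

Let $\omega$ be either **(C)** a bounded Lipschitz domain in $\mathbb R^2$, or **(P)** the torus $\mathbb R^2/(2L\mathbb Z)^2$. In case (P) we have $\partial\omega=\emptyset$ and $H^k_0=H^k$. Put
$$J=(-\tfrac12,\tfrac12),\quad \Omega=\omega\times J,\quad \mathrm{id}_h(x)=(x',hx_3),\quad \nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3).$$
A deformation $y=(y',y_3)$ is *admissible* if $y-\mathrm{id}_h\in H^1(\Omega;\mathbb R^3)$ vanishes on $\partial\omega\times J$.

Integrals and norms $\|\cdot\|_q$ are over $\Omega$ unless stated otherwise, and $\|\cdot\|=\|\cdot\|_2$. We write $\langle f\rangle=\int_Jf\,dx_3$, and $F''$ for the upper left $2\times2$ block of $F$. The operators $\nabla$, $\operatorname{div}$, $\Delta$ and $e=\operatorname{sym}\nabla$ act on $x'$ only. "Smooth" means the restriction of a $C^\infty$ function.

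We assume throughout:

* **(W1)** $W:\mathbb R^{3\times3}\to[0,\infty]$ is continuous and frame indifferent, vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $W\ge c\operatorname{dist}^2(\cdot,SO(3))$.
* **(W2)** On $\{W<\infty\}$, $W$ is differentiable and $\tau(F):=DW(F)F^T$ satisfies $|\tau(F)|\le C(1+W(F))$.

By frame indifference, $\tau$ is symmetric. Condition (W2) is due to Ball [3]. It allows, for example, $W=|\sqrt{F^TF}-I|^2+|\log\det F|^2$, with $W=\infty$ for $\det F\le0$.

Fix $\alpha>0$, $T<\infty$ and $g\in L^2((0,T)\times\omega)$. For $0<h<1$ set
$$\delta=\begin{cases}h^{\alpha-2},&\alpha\ge3,\\ h^{\alpha/3},&\alpha\le3,\end{cases}\qquad \ell=\max(h,\delta),\quad \varepsilon=\ell\delta,\quad a_h=h/\ell,\quad b_h=\delta/\ell .$$
With physical time $t/\ell$, the equation of motion is
$$\ell^2\partial_t^2y-\operatorname{div}_hDW(\nabla_hy)=h^\alpha g\,e_3,\tag{1.1}$$
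with traction-free faces $x_3=\pm\frac12$. For $\alpha\ge3$ this is the equation of [1]. We use the variables
$$F=\nabla_hy,\quad p=\frac{\partial_ty}{\delta},\quad U=\frac{y'-x'}{\varepsilon},\quad V=\frac{y_3-hx_3}{\delta},\quad Z=\frac{y_3}{\ell}=a_hx_3+b_hV,$$
$$G=\frac{\sqrt{F^TF}-I}{\varepsilon},\quad W_h=\frac{W(F)}{\varepsilon^2},\quad \Sigma=\frac{\tau(F)}{\varepsilon}-\varepsilon\,p\otimes p,\quad \mathcal E_h=\int\big(\tfrac12|p|^2+W_h\big) .$$
At $t=0$ these are computed from the initial data $(y_0,p_0)$. Suprema in $t$ are essential suprema.

**Definition.** Let $\eta\ge0$ and $\mathcal O=\omega\times(-2,2)$. An *$\eta$-solution* is a map $y\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$, with admissible values and $y(0)=y_0$, such that for a.e. $t$
$$\mathcal E_h(t)\le\mathcal E_h(0)+\int_0^t\!\!\int g\,p_3,\tag{1.2}$$
and for every $\Phi=\Phi(t,z)\in C_c^\infty([0,T]\times\mathcal O;\mathbb R^3)$ and a.e. $t$
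$$\Big|\Big[\int p\cdot\Phi\Big]_0^t-\int_0^t\!\!\int\big(p\cdot\partial_t\Phi-\ell^{-1}\Sigma:\nabla_z\Phi+g\,\Phi_3\big)\Big|\le\eta\|\Phi\|_{C^4}.\tag{1.3}$$
Here $\Phi$ and its derivatives are evaluated at $z=y$.

For $\eta=0$, (1.3) is (1.1) tested with $\Phi(t,y(t,x))$. Thus classical solutions are $0$-solutions. Allowing a small $\eta>0$ is analogous to using almost minimizers in $\Gamma$-convergence.

### 1.2 Previous results

Abels, Mora and Müller [1, Theorem 2.1] assume $\alpha\ge3$, (W1), and
$$|DW(F)|\le C(1+|F|)\quad\text{for all }F.\tag{1.4}$$
They also assume that weak solutions satisfying (1.2) exist, with $\mathcal E_h(0)\le C$. They prove that a subsequence converges to a weak solution of the plate equations. Strains and velocities converge only weakly.

Condition (1.4) excludes blow-up as $\det F\to0$. It implies (W2), and it makes $\Phi(t,y)\in H^1((0,T)\times\Omega)$ a legitimate test function. Hence the solutions of [1] are $0$-solutions.

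In [2] the same authors construct classical solutions in case (P) for regular, well-prepared data, which must be small if $\alpha=3$. They obtain a rate when $\alpha>3$ and $W=\operatorname{dist}^2(\cdot,SO(3))$. The result of [1] has been carried over to shells [14], atomistic models [4] and rods [5]. The most recent of these, [5], still assumes (1.4) and the existence of solutions. For *equilibria*, Mora and Scardia [13] replaced (1.4) by (W2). The *static* Föppl limit is due to Conti, Maggi and Müller [7].

I know of no earlier derivation of dynamic plate equations under (W2), no rate for $\alpha=3$, and no dynamic result for $0<\alpha<3$.

### 1.3 The limit problem

Let $\mathcal L=D^2W(I)$ and $Q_3(G)=\mathcal LG:G$. For a symmetric $2\times2$ matrix $S$, let $\mathcal MS$ minimize $Q_3$ among symmetric $3\times3$ matrices with upper block $S$. Identify $2\times2$ matrices with their extensions by zero. Then there are linear maps $\mathbf n$ and $\mathcal L_2$, the latter symmetric and positive definite, with
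$$\mathcal MS=S+\operatorname{sym}(\mathbf n(S)\otimes e_3),\qquad \mathcal L\mathcal MS=\mathcal L_2S,\qquad \mathcal LG:\mathcal MS=\mathcal L_2G'':S\tag{1.5}$$
for symmetric $G$. This $\mathcal L_2$ is the tensor used in [1].

Put $A=\frac1{12}\operatorname{div}\operatorname{div}\mathcal L_2\nabla^2$ and $(a,b)=\lim(a_h,b_h)$. The limit problem is
$$\begin{gathered}v_{tt}+aAv-b\operatorname{div}(N\nabla v)=g,\qquad \operatorname{div}N=0,\\ N=\mathcal L_2E,\qquad E=e(u)+\tfrac b2\nabla v\otimes\nabla v,\end{gathered}\tag{1.6}$$
with $u=0$, $v=0$, $a\nabla v=0$ on $\partial\omega$, and $(v,v_t)(0)=(v_0,v_1)$. In case (P), $u$ has mean zero. The three regimes are:

* $\alpha>3$, $(a,b)=(1,0)$: the linear plate, with $u=0$ and $N=0$;
* $\alpha=3$, $(a,b)=(1,1)$: the von Kármán plate;
* $\alpha<3$, $(a,b)=(0,1)$: the Föppl membrane.

For $a=1$, a *weak solution* has $u\in L^\infty H^1_0$ and $v\in L^\infty H^2_0\cap W^{1,\infty}L^2$, and solves (1.6) in distributions. Then $(v,v_t)$ is weakly continuous in $H^2_0\times L^2$.

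Define the limit strain, the limit energy and the squared energy error by
$$\bar G=\mathcal M(E-ax_3\nabla^2v),\qquad \mathcal E=\tfrac12\|v_t\|^2+\tfrac12\int Q_3(\bar G),$$
$$\mathcal D_h=\|p-v_te_3\|^2+\|G-\bar G\|^2+\int\big|W_h-\tfrac12Q_3(G)\big| .$$

### 1.4 New results

Theorems 1–3 use the following hypothesis.

**(D)** Along a sequence $h\to0$, $y=y^h$ is an $\eta_h$-solution with $0\le\eta_h\le h^5$ and $\mathcal E_h(0)\le C$. In case (P), translations are normalized by $|\int(y_0-\mathrm{id}_h)|\le C\delta$. Finally, $V(0)\to v_0$ and $\langle p_3(0)\rangle\rightharpoonup v_1$ in $L^2$.

The last two convergences always hold along a subsequence, by Lemma 5.

**Theorem 1 (convergence).** *Let $\alpha\ge3$ and assume (D).*

1. *Problem (1.6) has exactly one weak solution. It satisfies $v\in C([0,T];H^2_0)\cap C^1([0,T];L^2)$ and $\mathcal E(t)=\mathcal E(0)+\int_0^t\!\int g\,v_t$.*
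2. *Along the whole sequence, $y\to(x',0)$ and $V\to v$ in $L^\infty H^1$. Also $\partial_t\langle V\rangle\overset*\rightharpoonup v_t$ in $L^\infty L^2$, and $\langle U\rangle\overset*\rightharpoonup u$ in $L^\infty H^1$ (modulo spatial means in case (P)).*
3. *We have*
$$\limsup_{h\to0}\,\sup_t\mathcal D_h(t)\le C\Big(\limsup_{h\to0}\mathcal E_h(0)-\mathcal E(0)\Big).$$
*In particular, if $\mathcal E_h(0)\to\mathcal E(0)$, then strains and velocities converge strongly in $L^2$, uniformly in time.*

This contains the theorem of [1], with the normalization of translations that the periodic case requires. The case $T=\infty$ follows by applying it on each finite interval.

**Theorem 2 (optimal rate).** *Let $\alpha\ge3$ and assume (D). Suppose $W$ is $C^3$ near $SO(3)$ and $(u,v)$ is smooth. Then, for small $h$,*
$$\sup_t\big(\mathcal D_h+\|V-v\|_{H^1}^2\big)\le C\big(\mathcal D_h(0)+\|V(0)-v_0\|_{H^1}^2+h+|b_h-b|\big).\tag{1.7}$$
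*Here $|b_h-b|$ equals $0$ for $\alpha=3$ and $h^{\alpha-3}$ for $\alpha>3$. If $\partial\omega$ is smooth and $\bar G_{33}\not\equiv0$ on $[0,T]\times\partial\omega\times J$, then for small $h$*
$$\sup_t\|G-\bar G\|^2\ge ch .\tag{1.8}$$

**Theorem 3 (larger loads).** *Let $0<\alpha<3$ and assume (D). Suppose (1.6) has a smooth solution with $N$ positive definite on $[0,T]\times\overline\omega$, and $\limsup\mathcal E_h(0)\le\mathcal E(0)$. Then*
$$\sup_t\big(\mathcal D_h+\|V-v\|^2_{H^1}\big)\to0.$$

**Theorem 4 (existence).** *Suppose $W$ is $C^1$ on $\{W<\infty\}$. For every $h$, every $\eta>0$ and all admissible data of finite energy, there is an $\eta$-solution on $[0,T]$. It has the form $\Psi_t\circ y_0$, with orientation-preserving diffeomorphisms $\Psi_t$.*

We do not claim existence for $\eta=0$.

**Well-prepared data exist.** For $\tilde u,\tilde v\in C_c^\infty(\omega)$, with membrane strain $\tilde E$, use the usual recovery ansatz (cf. [11])
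$$y_0=\mathrm{id}_h+\big(\varepsilon(\tilde u-a_hx_3\nabla\tilde v),\,\delta\tilde v\big)+\varepsilon h\Big(x_3\big(\mathbf n(\tilde E)-\tfrac b2|\nabla\tilde v|^2e_3\big)-\tfrac a2x_3^2\,\mathbf n(\nabla^2\tilde v)\Big).$$
Then $G(0)\to\mathcal M(\tilde E-ax_3\nabla^2\tilde v)$ uniformly. With $p_0=v_1e_3$, density and a diagonal argument give data as in (D) with $\mathcal E_h(0)\to\mathcal E(0)$.

**Examples.** Take an isotropic material with Poisson ratio $\nu>0$. Let $\omega$ be the unit disc, put $r=|x'|$, and define $g$ by (1.6).

* For $\alpha=3$, take $v=t^2(1-r^2)^2$, $y_0=\mathrm{id}_h$ and $p_0=0$. The initial error vanishes. Since $\bar G_{33}$ is a nonzero multiple of $\operatorname{tr}E-x_3\Delta v$, Theorem 2 gives $\sup_t\mathcal D_h^{1/2}\asymp h^{1/2}$.
* For $\alpha<3$, take $v=\gamma(t)(1-r^2)$ and $u=\frac{3-\nu}4\gamma^2(1-r^2)x'$, with $\gamma$ smooth and nowhere zero. The eigenvalues of $N$ are positive multiples of $\frac{3-\nu}{1-\nu}-r^2$ and $\frac{3-\nu}{1-\nu}-3r^2$. Both are positive, so Theorem 3 applies.

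**Method.** We test with Kirchhoff–Love fields in the *deformed* position. Since $\Sigma$ is symmetric, the singular transverse shear terms cancel exactly. The splitting of the stress into an $L^2$ part and a small $L^1$ part follows [13]. Theorems 2 and 3 adapt the relative energy method of Dafermos and DiPerna [8, 9].

## 2. A priori estimates

In Sections 2, 3 and 5–7 we assume (D) and take $h$ small. Estimates hold uniformly for a.e. $t$, and at $t=0$. From (1.2), Gronwall's lemma and $\varepsilon|G|\le\operatorname{dist}(F,SO(3))$ we get
$$\|p\|^2+\int W_h\le C,\qquad |G|^2\le CW_h.\tag{2.1}$$
The upper block of the identity $F^TF=(I+\varepsilon G)^2$ reads
$$G''=e(U)+\tfrac{b_h}2\nabla V\otimes\nabla V+\tfrac\varepsilon2\nabla U^T\nabla U-\tfrac\varepsilon2(G^2)''.\tag{2.2}$$

We use the following rigidity result [11, Theorem 6 and Remark 5]. If $\mathsf e=\int\operatorname{dist}^2(F,SO(3))\le c_0h^2$, then there is $R\in H^1(\omega;SO(3))$ with $\|F-R\|^2\le C\mathsf e$ and $\|\nabla R\|^2\le C\mathsf e/h^2$. In case (P) we apply it on a period square.

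**Lemma 5.** *For every $\alpha>0$,*
$$\|F-I\|+\|y'-x'\|_6\le C\delta,\qquad \|V\|_{H^1}+\|Z\|_6\le C,\qquad\|\partial_3V\|\le Ch.\tag{2.3}$$
*If $\alpha\ge3$, put $\theta=-12\langle x_3U\rangle\in H^1_0(\omega;\mathbb R^2)$. Then*
$$\|F-R\|\le C\varepsilon,\qquad\|R-I\|_{H^1}\le C\delta,\qquad\|\operatorname{sym}(R-I)\|\le C\delta^2,\tag{2.4}$$
$$\|\nabla U\|+\|\theta\|_{H^1}\le C,\qquad \|\theta-\nabla V\|+\|\theta+\delta^{-1}(Re_3)'\|\le Ch,\tag{2.5}$$
$$\|G-\varepsilon^{-1}\operatorname{sym}(F-R)\|_{4/3}+\|e(\theta)+12\langle x_3G''\rangle\|_{4/3}\le Ch.\tag{2.6}$$

*Proof.* By admissibility, $Fe_i$ has mean $e_i$ for $i=1,2$. If $\alpha<3$, this gives
$$\|Fe_i-e_i\|^2=\int(|Fe_i|^2-1)\le C\varepsilon=C\delta^2 .$$
The third column of a rotation is the cross product of the first two. Hence $\|F-I\|\le C\delta$.

If $\alpha\ge3$, then $\varepsilon=h\delta$ and $\delta\le h$. Rigidity gives $\|F-R\|\le C\varepsilon$ and $\|\nabla R\|\le C\delta$. Poincaré's inequality gives $\|Re_i-e_i\|\le C\delta$ for $i=1,2$, and hence for $i=3$. Since $2\operatorname{sym}(R-I)=-(R-I)^T(R-I)$, we obtain (2.4), and again $\|F-I\|\le C\delta$.

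In both cases Poincaré's inequality yields $\|y-\mathrm{id}_h\|_{H^1}\le C\delta$. In case (P) this uses (D) and $\|\partial_ty\|\le C\delta$ to control the mean. Since $\partial_3V=h(F_{33}-1)/\delta$, (2.3) follows.

Now let $\alpha\ge3$. By (2.4), $e(U)=\varepsilon^{-1}\operatorname{sym}(F-I)''$ is bounded in $L^2$. Korn's inequality on each slice $\omega\times\{x_3\}$ bounds $\nabla U$. For $i=1,2$ we have in $L^2$
$$\partial_3U_i=F_{i3}/\delta=R_{i3}/\delta+O(h),\qquad\partial_iV=F_{3i}/\delta=-R_{i3}/\delta+O(h).$$
Moreover $\theta=-\langle(\frac32-6x_3^2)\partial_3U\rangle$, and the weight has integral one. This proves (2.5).

Put $K=R^TF-I$, so that $F^TF=(I+K)^T(I+K)$. Then
$$|\varepsilon G-\operatorname{sym}K|\le C\min(|K|^2,|K|)\le C|K|^{3/2}.$$
The right side has $L^{4/3}$ norm at most $C\varepsilon^{3/2}\le C\varepsilon h$. Also
$$\|K-(F-R)\|_{4/3}\le\|R-I\|_4\|F-R\|\le C\varepsilon h.$$
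This gives the first bound in (2.6). Its first moment in $x_3$ gives the second, because $R$ does not depend on $x_3$. ∎

For $\alpha\ge3$, $v$ bounded in $H^2_0$ and $w=V-v$, (2.5) implies
$$\|\nabla w\|^2=\int\nabla w\cdot(\theta-\nabla v)+O(h)=-\int w\operatorname{div}(\theta-\nabla v)+O(h).\tag{2.7}$$

**Lemma 6.** *There is a bounded function $m$, with $m(s)\to0$ as $s\to0$, such that*
$$|\Sigma-\mathcal LG|\le m(|F-I|)\sqrt{W_h}+C\varepsilon(W_h+|p|^2).\tag{2.8}$$
*Moreover $\mu_h:=\sup_t\|m(|F-I|)\|_3\to0$. If $\alpha\ge3$ and $W$ is $C^3$ near $SO(3)$, then $\mu_h\le Ch$.*

*Proof.* Near $I$, write $F=Q(I+\varepsilon G)$ with $Q\in SO(3)$. Then $\varepsilon|G|\le|F-I|$ and $|Q-I|\le2|F-I|$. We have $\tau(F)=Q\tau(I+\varepsilon G)Q^T$ and $\tau(I+K)=\mathcal LK+o(|K|)$, which gives (2.8) there.

Away from $I$, take $m$ constant and use $|\tau|\le C(\sqrt W+W)$. This inequality follows from (W1) near $SO(3)$. Elsewhere it follows from (W2), since $W$ is bounded below by a positive constant.

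By (2.3), $\mu_h\to0$. In the $C^3$ case we may take $m(s)=C\min(s,1)$. Then (2.4) gives
$$\|m(|F-I|)\|_3\le C\|R-I\|_3+C\|F-R\|^{2/3}\le C(\delta+\varepsilon^{2/3})\le Ch.\qquad∎$$

Given a solution of (1.6), define the relative energy
$$\begin{aligned}\mathcal R_h&=\mathcal E_h+\mathcal E-\int p_3v_t-\int\mathcal LG:\bar G\\&=\int\Big(\tfrac12|p-v_te_3|^2+\tfrac12Q_3(G-\bar G)+W_h-\tfrac12Q_3(G)\Big).\end{aligned}$$
Clearly $|\mathcal R_h|\le C\mathcal D_h$.

**Lemma 7.** *If $\bar G\in C([0,T];L^2)$, then $\mathcal D_h\le C\mathcal R_h+o(1)$, uniformly in $t$. Under the hypotheses of Theorem 2, the $o(1)$ term is $O(h)$.*

*Proof.* Where $\operatorname{dist}(F,SO(3))\le\varepsilon^{1/2}$, we have $W(F)=W(I+\varepsilon G)$. There $|W_h-\frac12Q_3(G)|\le o(1)|G|^2$, and the factor is $O(\varepsilon^{1/2})$ in the $C^3$ case. Since $Q_3$ is positive definite on symmetric matrices, the required bound holds on this set.

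The complement has measure at most $C\varepsilon$. On it, (2.1) gives
$$W_h-\mathcal LG:\bar G+\tfrac12Q_3(\bar G)\ge\tfrac12W_h-C|\bar G|^2,$$
$$|G-\bar G|^2+|W_h-\tfrac12Q_3(G)|\le C(W_h+|\bar G|^2).$$
The integral of $|\bar G(t)|^2$ over sets of measure $C\varepsilon$ tends to zero uniformly in $t$. It is $O(\varepsilon)$ if $\bar G$ is bounded. Finally, $\varepsilon^{1/2}\le h$ for $\alpha\ge3$. ∎

## 3. The momentum balance

For a smooth scalar $\phi(t,x')$ and a smooth $\mathbb R^2$-valued $\psi(t,x')$, define
$$\mathfrak r_h(\phi,\psi;t)=\Big[\int p_3\phi\Big]_0^t-\int_0^t\!\!\int\Big(p_3\phi_t-\mathcal L_2G'':\big(e(\psi)-Z\nabla^2\phi\big)+g\phi\Big).$$

**Proposition 8.**

**(a)** *For every $\alpha>0$ and $\phi,\psi\in C_c^\infty([0,T]\times\omega)$, we have $\sup_t|\mathfrak r_h|\to0$.*

**(b)** *Under the hypotheses of Theorem 2, if $\phi$, $\nabla\phi$ and $\psi$ vanish on $\partial\omega$, then*
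$$|\mathfrak r_h(\phi,\psi;t)|\le Ch+C\int_0^t\big(\mathcal D_h+\|V-v\|_{H^1}^2\big).$$

**(c)** *If $\alpha<3$ and $\phi,\psi$ vanish on $\partial\omega$, then $\sup_t|\mathfrak r_h|\to0$.*

*Proof.* In case (C), regard $\phi,\psi$ as smooth, compactly supported functions on $[0,T]\times\mathbb R^2$, extended by zero in part (a). Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and set
$$\Phi(t,z)=\chi(z_3)\Big[\big(\ell\psi-z_3\nabla\phi,\ \phi\big)+\ell z_3\,\mathbf n(e(\psi))-\tfrac12z_3^2\,\mathbf n(\nabla^2\phi)\Big],\tag{3.1}$$
with $\phi,\psi$ evaluated at $(t,z')$. Write
$$\xi=z_3/\ell,\qquad B(t,z',\xi)=e(\psi)-\xi\nabla^2\phi,\qquad\Gamma=\ell^{-1}\operatorname{sym}\nabla_z\Phi.$$
For $|z_3|\le1$, the shear entries coming from the first term in (3.1) cancel. By (1.5),
$$\Gamma=\mathcal MB+O\big(\ell|\xi||\nabla^2\psi|+\ell\xi^2|\nabla^3\phi|\big).\tag{3.2}$$
For $|z_3|\ge1$ we have $|\xi|\ge1/\ell$ and $|\Gamma|\le C/\ell$. Thus for all $z$,
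$$|\Gamma|\le C\min(1+|\xi|,\ell^{-1}),\qquad|\Gamma-\mathcal MB|\le C\ell(1+\xi^2).$$
Combine these bounds with (1.5), (2.8) and $\varepsilon/\ell=\delta$. We obtain pointwise
$$\begin{aligned}&|\Sigma:\Gamma(t,y)-\mathcal L_2G'':B(t,x',Z)|\\&\quad\le C\sqrt{W_h}\Big[\big(m(|F-I|)+|y'-x'|\big)(1+|Z|)+\ell(1+Z^2)\Big]+C\delta(W_h+|p|^2).\end{aligned}\tag{3.3}$$
By (2.1), (2.3) and Hölder's inequality with exponents $2,3,6$, the right side has integral at most $C(\mu_h+\ell)$. Furthermore,
$$|\Phi(t,y)-\phi(t,x')e_3|+|(\partial_t\Phi)(t,y)-\phi_t(t,x')e_3|\le C(|y'-x'|+|y_3|+\ell),\tag{3.4}$$
which is $O(\ell)$ in $L^2$. The constant in (3.4) depends only on the spatial $W^{2,\infty}$ norms of $\phi,\phi_t$ and the spatial $W^{1,\infty}$ norms of $\psi,\psi_t$.

(a) The field $\Phi$ is allowed in (1.3), and $\|\Phi\|_{C^4}\le C$. Since $\Sigma$ is symmetric, $\ell^{-1}\Sigma:\nabla_z\Phi=\Sigma:\Gamma$. Hence $|\mathfrak r_h|\le C(\mu_h+\ell+\eta_h)$. This also proves (b) and (c) in case (P).

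In case (C), let $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus\omega)$. Choose $\zeta_r\in C_c^\infty(\omega)$ with $\zeta_r=1$ on $\{d>r\}$ and $|\nabla^k\zeta_r|\le C_kr^{-k}$. The layer $\omega\cap\{d\le r\}$ has area $O(r)$.

(b) Put $\phi^h=\zeta_h\phi$ and $\psi^h=\zeta_h\psi$. The boundary conditions give
$$|\partial_t^j\nabla^k\phi^h|\le C(1+h^{2-k}),\qquad|\partial_t^j\nabla^k\psi^h|\le C(1+h^{1-k}),$$
and $|\partial_t^j(\phi^h-\phi)|\le Ch^2$ on $\omega$. Define $\Phi^h,\Gamma^h$ from $(\phi^h,\psi^h)$ by (3.1), and use $\Phi^h$ in (1.3).

We have $\eta_h\|\Phi^h\|_{C^4}\le Ch^5h^{-4}=Ch$, and (3.4) holds for $\Phi^h$ with a uniform constant. By (3.2) for $|z_3|\le1$, and directly from (3.1) for $|z_3|\ge1$,
$$|\Gamma^h|\le C\min(1+\xi^2,h^{-2}).\tag{3.5}$$

Let $\mathcal B=\{x\in\Omega:d(y'(t,x))\le h\}$. Points of $\mathcal B$ satisfy $d(x')\le2h$ or $\varepsilon|U|\ge h$. By (2.5) and Poincaré's inequality, $\|U\|\le C$. Therefore
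$$|\mathcal B|\le Ch+C\varepsilon^2/h^2\le Ch.$$
Outside $\mathcal B$ we have $\Gamma^h(t,y)=\Gamma(t,y)$, so (3.3) contributes $O(h)$. On $\mathcal B$, we use (2.8), (3.5) and $\varepsilon\le h^2$ to get
$$|\Sigma:\Gamma^h(t,y)|+|\mathcal L_2G'':B(t,x',Z)|\le C(W_h+|p|^2+1+Z^4).$$
Since $v$, $v_t$ and $\bar G$ are bounded, the integral of this over $\mathcal B$ is at most $C(\mathcal D_h+|\mathcal B|+\|V-v\|_4^4)$. Finally, $\|V-v\|_4^4\le C\|V-v\|_{H^1}^2$ by (2.3).

(c) By (2.3) and $\partial_tV=p_3$, the sequence $V$ is precompact in $C([0,T];L^4)$. So it suffices to treat a subsequence along which $V\to v_*$ in this space and $\mathcal L_2\langle G''\rangle\overset*\rightharpoonup N_*$ in $L^\infty L^2$. Then $v_*\in L^\infty(0,T;H^1_0(\omega))$ and $Z\to v_*$. Part (a) with $\phi=0$ gives $\operatorname{div}N_*=0$.

Put $\tilde\phi=(1-\zeta_r)\phi$ and $\tilde\psi=(1-\zeta_r)\psi$. These functions and their first derivatives are bounded uniformly in $r$ and vanish on $\{d>r\}$. By linearity and (a),
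$$\limsup_{h\to0}\sup_t|\mathfrak r_h(\phi,\psi;t)|=\limsup_{h\to0}\sup_t|\mathfrak r_h(\tilde\phi,\tilde\psi;t)|\le Cr^{1/2}+\int_0^T\Big|\int v_*N_*:\nabla^2\tilde\phi\Big|\,dt .$$
Since $v_*\nabla\tilde\phi\in H_0^1$, the inner integral equals $-\int N_*:\nabla v_*\otimes\nabla\tilde\phi$. Let $r\to0$ and use dominated convergence. ∎

## 4. Uniqueness for the plate equations

Here $a=1$. We prove Theorem 1(1) for arbitrary $(v_0,v_1)\in H^2_0\times L^2$.

For the von Kármán equations with a clamped Airy function on a smooth domain, uniqueness follows from sharp regularity of that function [10]. Such regularity is not available for our boundary conditions on Lipschitz domains. We estimate differences below the energy level, as in Sedenko's method [15]. We also correct the norm by a term whose coefficient is mollified in time at a frequency-dependent scale, an idea from [6].

**Step 1: a trilinear estimate.** If $S\in L^2(\omega)$ is symmetric and $\operatorname{div}S=0$, then
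$$\Big|\int S:\nabla v\otimes\nabla w\Big|\le C\|S\|\,\|v\|_{H^2}\|w\|_{H^1}\qquad(v,w\in H_0^2).\tag{4.1}$$

By density, take $v,w\in C_c^\infty(\omega)$. Cover $\overline\omega$ by finitely many open sets that meet $\omega$ in simply connected Lipschitz domains. Let $(\chi_j)$ be a subordinate partition of unity. On the $j$th domain, row $i$ of $S$ equals $\nabla^\perp s_{ij}$, where $s_{ij}$ has an extension with $H^1(\mathbb R^2)$ norm at most $C\|S\|$. Now apply Wente's inequality [16],
$$\Big|\int_{\mathbb R^2}f\,\nabla^\perp s\cdot\nabla w\Big|\le C\|\nabla f\|_{L^2(\mathbb R^2)}\|\nabla s\|_{L^2(\mathbb R^2)}\|\nabla w\|_{L^2(\mathbb R^2)},$$
with $f=\chi_j\partial_iv$ and $s=s_{ij}$. In case (P), first cut off $w$ outside the chart. Summing over $i,j$ proves (4.1).

By Korn's inequality and Lax–Milgram, $v$ determines $u$ and $N=N[v]$. Pair the difference of two membrane strains with the divergence-free field $N[v]-N[\tilde v]$. Then (4.1) gives
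$$\|N[v]-N[\tilde v]\|\le C\|v+\tilde v\|_{H^2}\|v-\tilde v\|_{H^1}.\tag{4.2}$$
By interpolation, a weak solution belongs to $C^{1/2}([0,T];H^1)$. Hence $N\in C^{1/2}([0,T];L^2)$.

**Step 2: the difference of two solutions.** Let $\Lambda\ge1$ be the self-adjoint operator on $L^2(\omega)$ with domain $H_0^2$ and
$$\|\Lambda w\|^2=\tfrac1{12}\int\mathcal L_2\nabla^2w:\nabla^2w+\|w\|^2 .$$
Put $|w|_s=\|\Lambda^{s/2}w\|$. By interpolation, $\|w\|_{H^s}\le C|w|_s$ for $0\le s\le2$. Since $H^{3/2}\subset W^{1,4}$, the complex *bilinear* form $\beta(S;q,\tilde q)=\int S:\nabla q\otimes\nabla\tilde q$ satisfies
$$|\beta(S;q,\tilde q)|\le C\|S\|\,|q|_{3/2}|\tilde q|_{3/2}.\tag{4.3}$$

Let $v,\tilde v$ be weak solutions with stresses $N,\tilde N$. Put $w=v-\tilde v$ and $q=w+i\Lambda^{-1}w_t$. Then $w_{tt}+\Lambda^2w=k$, where
$$k(\phi)=-\beta(N;w,\phi)-\beta(N-\tilde N;\tilde v,\phi)+\int w\phi .$$
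By (4.1) and (4.2), the last two terms are bounded by $C|w|_1|\phi|_1$, and the first by $C|w|_1|\phi|_2$. Thus
$$q_t=-i\Lambda q+i\Lambda^{-1}k,\qquad\|\Lambda^{-1}k\|\le C|q|_1 .$$
Since $q\in L^\infty H_0^2\cap W^{1,\infty}L^2$, the function $|q|_1^2$ is absolutely continuous, and
$$\frac d{dt}|q|_1^2=2k(\operatorname{Im}q)=-\operatorname{Im}\beta(N;q,q)+O(|q|_1^2).\tag{4.4}$$

**Step 3: the correction.** Extend $N$ by its endpoint values outside $[0,T]$. Let $N^r$ be its mollification in time at scale $r$. Step 1 gives
$$\|N^r\|\le C,\qquad\|\partial_tN^r\|+\|\partial_rN^r\|\le Cr^{-1/2}.$$
Put $q_r=e^{-r\Lambda}q$ and $k_r=e^{-r\Lambda}\Lambda^{-1}k$. The spectral theorem gives
$$\sup_{r>0}r^{1/2}|q_r|_{3/2}^2+\int_0^\infty\big(r^{-1/2}|q_r|^2_{3/2}+r^{1/2}|k_r|_{3/2}^2\big)dr\le C|q|_1^2.\tag{4.5}$$
Define
$$\mathcal I(t)=\int_0^{r_0}\beta(N^r;q_r,q_r)\,dr .$$
By (4.3) and (4.5), $|\mathcal I|\le Cr_0^{1/2}|q|_1^2$. Fix $r_0>0$ so that $|\mathcal I|\le\frac12|q|_1^2$.

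Since $(\partial_t-i\partial_r)q_r=ik_r$, for $r>0$ we have
$$(\partial_t-i\partial_r)\beta(N^r;q_r,q_r)=\beta\big((\partial_t-i\partial_r)N^r;q_r,q_r\big)+2i\beta(N^r;q_r,k_r).$$
By (4.3), (4.5) and Cauchy–Schwarz, the right side has $L^1(dr)$ norm at most $C|q|_1^2$. Integrate in $t$ and over $r_1<r<r_0$. Then let $r_1\to0$, which is justified because $q\in L^\infty H_0^2$. We find that $\mathcal I$ is Lipschitz and
$$\mathcal I'=-i\beta(N;q,q)+O(|q|_1^2).$$
The real part of the first term cancels the first term of (4.4). Therefore
$$\frac d{dt}\big(|q|_1^2+\operatorname{Re}\mathcal I\big)\le C|q|_1^2 .$$
Gronwall's lemma gives $|q(t)|_1\le C|q(0)|_1$. This proves uniqueness.

**Step 4: existence and the energy identity.** We use the standard Galerkin method (cf. [12]) with the eigenfunctions of $\Lambda$. The approximations satisfy the energy identity, so they are bounded in $L^\infty H_0^2\cap W^{1,\infty}L^2\cap H^2(0,T;H^{-2})$. A subsequence converges in $C([0,T];W^{1,4})$, and its stresses converge in $C([0,T];L^2)$. Displacements and velocities converge weakly in $H^2_0\times L^2$ at every time. The limit is a weak solution with $\mathcal E(t)\le\mathcal E(0)+\int_0^t\!\int gv_t$ for every $t$.

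This construction can start at any time $s$ and run in either direction. By uniqueness, $\mathcal E(t)\le\mathcal E(s)+\int_s^t\!\int gv_t$ for all $s,t$. Exchanging $s$ and $t$ gives equality.

Since $N$ and $v$ are continuous in $L^2$, it follows that $\|v_t\|^2+|v|_2^2$ is continuous. Together with weak continuity, this gives strong continuity of $(v,v_t)$. In particular, $\bar G\in C([0,T];L^2)$. ∎

## 5. Proof of Theorem 1(2) and (3)

**(2)** The convergence of $y$ follows from Lemma 5. By the same lemma, after extracting a subsequence,
$$V\to v\ \text{in }C([0,T];L^4),\qquad\langle p_3\rangle\overset*\rightharpoonup v_t\ \text{in }L^\infty L^2,$$
$$\langle U\rangle\overset*\rightharpoonup u\quad\text{and}\quad\theta\overset*\rightharpoonup\nabla v\quad\text{in }L^\infty H_0^1 .$$
Here $v$ is independent of $x_3$, and in case (P) the mean of $\langle U\rangle$ is subtracted. Both $v$ and $\nabla v$ lie in $L^\infty H^1_0$. Thus $v\in L^\infty H_0^2$, and $v_0=v(0)\in H^2_0$.

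By (2.7) and (2.3), $V\to v$ in $L^\infty H^1$. Now (2.2) and (2.6) give
$$\langle G''\rangle\overset*\rightharpoonup E,\qquad\langle x_3G''\rangle\overset*\rightharpoonup-\tfrac1{12}\nabla^2v\qquad\text{in }L^\infty L^2 .$$
Also $Z\to x_3+bv$ strongly. For test functions vanishing near $t=T$, Proposition 8(a) yields
$$-\int v_1\phi(0)=\int_0^T\!\!\int\Big(v_t\phi_t-N:e(\psi)-\tfrac1{12}\mathcal L_2\nabla^2v:\nabla^2\phi+b\,vN:\nabla^2\phi+g\phi\Big).$$
Taking $\phi=0$ gives $\operatorname{div}N=0$. Consequently $\int vN:\nabla^2\phi=-\int N:\nabla v\otimes\nabla\phi$, and $(u,v)$ solves (1.6) with data $(v_0,v_1)$. By Section 4 the limit is unique, so the whole sequence converges.

**(3)** Take any times $t_h\to t$ outside the exceptional null sets. Proposition 8(a), applied to a countable dense family of time-independent $\phi$, gives $\langle p_3(t_h)\rangle\rightharpoonup v_t(t)$. Also $V(t_h)\to v(t)$ in $H^1$.

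Along a subsequence, $G(t_h)\rightharpoonup G_*$ in $L^2$. By (2.2), (2.5) and (2.6), there is $u_*\in H_0^1$ with
$$\langle G_*''\rangle=E(t)+e(u_*),\qquad\langle x_3G_*''\rangle=-\tfrac1{12}\nabla^2v(t).$$
The field $u_*$ need not vanish, but $\int N(t):e(u_*)=0$. Hence $\int\mathcal LG_*:\bar G(t)=\int Q_3(\bar G(t))$.

The strong continuity of $v_t$ and $\bar G$, inequality (1.2) and the energy identity now give
$$\mathcal R_h(t_h)=\mathcal E_h(t_h)-\mathcal E(t)+o(1)\le\mathcal E_h(0)-\mathcal E(0)+o(1).$$
Choose $t_h$ to nearly maximize $\mathcal D_h$, pass to subsequences, and apply Lemma 7. ∎

## 6. Proof of (1.7) and Theorem 3

In this section $\kappa_h$ denotes any quantity that, uniformly in $t$, is $O(h+|b_h-b|)$ in the setting of Theorem 2 and $o(1)$ in that of Theorem 3. Put
$$w=V-v,\qquad X=\tfrac12\nabla w\otimes\nabla w+\tfrac\varepsilon2\nabla U^T\nabla U,\qquad Y=\mathcal D_h+\|w\|^2+\int\operatorname{tr}X,$$
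$$f=aAv-bN:\nabla^2v=g-v_{tt}.$$
The matrix $X$ is positive semidefinite, and $\|w\|_{H^1}^2\le2Y+Ch^2$. Integration by parts in (1.6) gives
$$\mathcal E'=\int gv_t,\qquad\int N_t:E=\int N:E_t=-b\int vN:\nabla^2v_t.\tag{6.1}$$

**Step 1: kinematic identities.** For $S=N$ or $S=N_t$ we claim
$$\int S:G''=\int\big(S:X-bV\,S:\nabla^2v-S:E\big)+O(\varepsilon).$$
If $\alpha>3$, then $S=0$. Otherwise $b_h=b=1$, and we insert
$$\tfrac12\nabla V\otimes\nabla V=\tfrac12\nabla w\otimes\nabla w+\operatorname{sym}(\nabla v\otimes\nabla V)-\tfrac12\nabla v\otimes\nabla v$$
into (2.2). The claim follows from $\operatorname{div}S=0$ and the boundary conditions on $U$, $V$ and $u$.

If $a=1$ and $\phi$ is smooth, (2.6) and (2.5) give
$$-\int x_3G'':\mathcal L_2\nabla^2\phi=-\tfrac1{12}\int\theta\cdot\operatorname{div}\mathcal L_2\nabla^2\phi+O(h)=\int VA\phi+O(h).$$
Use this with $\phi=v$ and $\phi=v_t$. In all regimes we obtain
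$$\int\mathcal LG:\bar G=\int\big(N:X+Vf-N:E\big)+\kappa_h,\tag{6.2}$$
$$\int\mathcal LG:\bar G_t=\int\big(N_t:X+Vf_t+bVN:\nabla^2v_t-N_t:E\big)+\kappa_h.\tag{6.3}$$
Define
$$H=\mathcal E_h+\mathcal E-\int p_3v_t-\int Vf+\int N:E .$$
By (6.2),
$$H=\mathcal R_h+\int N:X+\kappa_h.\tag{6.4}$$

**Step 2: coercivity.** We claim
$$cY\le H+C\|w\|^2+\kappa_h.\tag{6.5}$$
For $\alpha<3$, this follows from (6.4), Lemma 7 and $N:X\ge c\operatorname{tr}X$.

For $\alpha\ge3$, (2.6) gives
$$\operatorname{div}(\theta-\nabla v)=-12\operatorname{tr}\langle x_3(G-\bar G)''\rangle+O(h)\quad\text{in }L^{4/3}.$$
Since $w$ is bounded in $L^4$, (2.7) and (2.5) yield
$$\int\operatorname{tr}X\le C\|w\|\mathcal D_h^{1/2}+Ch .$$
Now (6.5) follows from (6.4), Lemma 7 and Young's inequality. No sign or smallness condition on $N$ is needed in this case.

**Step 3: evolution of $H$.** Apply Proposition 8(b) or (c) with
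$$\phi=v_t,\qquad\psi=u_t+b\,v\nabla v_t .$$
These functions have the required boundary values. We have $e(\psi)=E_t+bv\nabla^2v_t$, so
$$e(\psi)-Z\nabla^2\phi=\bar G_t''-\big(bw+(a_h-a)x_3+(b_h-b)V\big)\nabla^2v_t .$$
Consequently
$$\Big[\int p_3v_t\Big]_0^t=\int_0^t\!\!\int\big(p_3v_{tt}-\mathcal LG:\bar G_t+bw\,\mathcal L_2G'':\nabla^2v_t+gv_t\big)+\kappa_h+O\Big(\int_0^tY\Big).$$
Insert this into the definition of $H$. Use (1.2), (6.1) and $\partial_tV=p_3$. The terms containing $p_3$ cancel because $g-v_{tt}-f=0$, and we get
$$H(t)-H(0)\le\int_0^t\!\!\int\big(\mathcal LG:\bar G_t-bw\,\mathcal L_2G'':\nabla^2v_t-Vf_t+2N_t:E\big)+\kappa_h+C\int_0^tY .$$
By (6.3) and (6.1), the spatial integral equals
$$\int\Big(N_t:X-bw\,(\mathcal L_2G''-N):\nabla^2v_t\Big)+\kappa_h .$$
Here $\mathcal L_2G''-N=\mathcal L_2(G-\bar G)''-ax_3\mathcal L_2\nabla^2v$, and $\|\langle x_3w\rangle\|\le C\|\partial_3V\|\le Ch$. Therefore
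$$H(t)\le H(0)+\kappa_h+C\int_0^tY.\tag{6.6}$$

**Step 4: conclusion.** Since $w_t=p_3-v_t$, we have $\|w(t)\|^2\le\|w(0)\|^2+\int_0^tY$. Combining this with (6.5), (6.6) and Gronwall's lemma gives
$$\sup_tY\le C\big(\max(H(0),0)+\|w(0)\|^2\big)+\kappa_h .$$

For $\alpha\ge3$, (6.4) gives $H(0)\le C(\mathcal D_h(0)+\|w(0)\|_{H^1}^2)+\kappa_h$. This proves (1.7).

For $\alpha<3$, we have $\int vf=2\int N:E$ and $2\mathcal E=\|v_t\|^2+\int N:E$. With (D), this gives $H(0)=\mathcal E_h(0)-\mathcal E(0)+o(1)$. Theorem 3 follows. ∎

## 7. Proof of the lower bound (1.8)

We test the strain against a divergence-free field in a boundary layer. Choose $j\in C^\infty(\overline\omega)$ and $s\in C_c^\infty(J)$ such that
$$c_*(t)=\int_{\partial\omega\times J}j\,s\,\bar G_{33}(t)$$
is bounded away from zero on some time interval. Choose $\gamma\in C_c^\infty([0,1))$ with $\gamma(0)=0$ and $\gamma'(0)=1$. Put $k=j\,\gamma(d/h)$, where $d$ is the distance to $\partial\omega$. For small $h$ this function is smooth, and on $\partial\omega$ it satisfies $k=0$ and $\partial_nk=-j/h$.

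Define a symmetric $3\times3$ field by
$$S''=k\,\partial_3^2s\,I_2,\qquad S_{i3}=-h\,\partial_3s\,\partial_ik\quad(i=1,2),\qquad S_{33}=h^2s\,\Delta k .$$
It is uniformly bounded, is supported in $\{d<h\}$, and vanishes near the faces. It also satisfies $\operatorname{div}_hS=0$. By admissibility, $\int S:(F-I)=0$.

All entries of $S$ except $S_{33}$ have zero average in $x_3$, and $\|S\|_4\le Ch^{1/4}$. So (2.6) gives
$$\int S:G=\varepsilon^{-1}\int S_{33}(1-R_{33})+O(h^{5/4}).$$
We have $2(1-R_{33})=|(Re_3)'|^2+(1-R_{33})^2$. Also $\int_{\{d<h\}}|\theta|^2\le Ch^2$, because $\theta$ is bounded in $H_0^1$. Hence (2.4) and (2.5) give
$$\int_{\{d<h\}}(1-R_{33})\le C(\delta^2h^2+\delta^4)\le C\varepsilon^2.$$
It follows that $\int S:G=O(h^{5/4})$.

Next we compute $\int S:\bar G$. The upper block contributes zero, since $\bar G$ is affine in $x_3$. The shear entries contribute $O(h^2)$, after an integration by parts in $x'$. By Green's formula, the $33$ entry contributes $-hc_*(t)+O(h^3)$. Therefore
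$$h|c_*(t)|-Ch^{5/4}\le\Big|\int S:(G-\bar G)\Big|\le Ch^{1/2}\|G-\bar G\| .$$
This proves (1.8) and completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 4

Fix $h$. Choose an orthonormal basis $(\Phi_k)$ of $H_0^3(\mathcal O;\mathbb R^3)$ consisting of $C_c^\infty$ fields. Let $P_n$ be the projection onto the first $n$ of them. The embedding $H_0^3\subset C^1$ is compact, so
$$\|I-P_n\|_{H_0^3\to C^1}\to0.\tag{8.1}$$

**The approximate problem.** For $c\in C([0,T];\mathbb R^n)$, put $\Xi=\sum_{k\le n}c_k\Phi_k$. Let $\Psi_t$ be the flow of $\delta\Xi$, and set $y=\Psi_t\circ y_0$. Then $y$ is admissible, $p=\Xi(y)$, and
$$\partial_tW(F)=\delta\,\tau(F):\nabla_z\Xi(y).\tag{8.2}$$
By (W2), Gronwall's lemma and the continuity of $W$, the gradient $F$ stays in $\{W<\infty\}$ and
$$1+W(F(t))\le\exp\Big(C_n\int_0^t|c|\Big)\big(1+W(F(0))\big).\tag{8.3}$$

Let $M_{jk}=\int\Phi_j(y)\cdot\Phi_k(y)+n^{-1}\delta_{jk}$, where $\delta_{jk}$ is the Kronecker symbol. Then $M\ge n^{-1}I$. We solve
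$$(Mc)_k(t)=\int p_0\cdot\Phi_k(y_0)+\int_0^t\!\!\int\big(g\,\Phi_k(y)\cdot e_3-\ell^{-1}\Sigma:\nabla_z\Phi_k(y)\big),\qquad k\le n.\tag{8.4}$$

Multiplying by $M^{-1}$ turns this into a fixed-point problem for $c$. The resulting map is continuous, by (8.3) and dominated convergence. It is compact by Arzelà–Ascoli. It preserves a ball on a short time interval, whose length depends only on $n$, $g$, and bounds for $|Mc|$ and $\int W_h$ at the starting time. Schauder's theorem gives a local, absolutely continuous solution.

**The energy.** Differentiate (8.4) and multiply by $c$. We have
$$c\cdot(Mc)'=\big(\tfrac12c\cdot Mc\big)'+\tfrac12c\cdot M'c,\qquad\tfrac12c\cdot M'c=\delta\int p\otimes p:\nabla_z\Xi(y).$$
The last term cancels the convective part of $\Sigma$. With (8.2) we obtain
$$\frac d{dt}\Big(\tfrac12\|p\|^2+\frac{|c|^2}{2n}+\int W_h\Big)=\int g\,p_3 .$$
At $t=0$, (8.4) gives $c\cdot Mc=\int p_0\cdot\Xi(y_0)\le\|p_0\|(c\cdot Mc)^{1/2}$. Thus $c\cdot Mc\le\|p_0\|^2$ initially.

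Hence (1.2) holds. Moreover $\mathcal E_h$, $|c|^2/n$ and $\|\Sigma\|_1$ are bounded independently of $n$ and $t$. The local construction can therefore be iterated up to time $T$.

**The residual.** Let $\Phi$ be a test field. By (8.4) and the product rule, the left side of (1.3) for $P_n\Phi$ is at most
$$Cn^{-1}\sup_t|c|\,\|\Phi\|_{C^4}\le Cn^{-1/2}\|\Phi\|_{C^4}.$$
For $\Phi-P_n\Phi$, the uniform bounds on $p$ and $\Sigma$ show that it is at most
$$C\|I-P_n\|_{H_0^3\to C^1}\|\Phi\|_{C^4}.$$
The constants may depend on $h$ but not on $n$. By (8.1), $y$ is an $\eta$-solution once $n$ is large enough. ∎
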